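# The trajectorial entropy dissipation identity by a change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karatzas, Schachermayer and Tschiderer proved that, along a time-reversed Langevin diffusion, the log-likelihood ratio minus the cumulative Fisher information is a square-integrable martingale. They also proved a perturbed version. We prove both theorems at once, in about a page and under weaker hypotheses. With the noise frozen, the change of variables formula gives the joint density of the endpoint and the noise, and the trajectorial identity is Girsanov's formula for this density. No time-reversal theorem, invariant measure or Fokker–Planck equation is used. We then give a short derivation of their two steepest-descent theorems, and show that their tangent-space hypothesis holds at every positive time of finite Fisher information.

## 1. The theorem and its known proofs

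Let $\Psi\in C^2(\mathbb R^n;[0,\infty))$ and $\beta\in C^1_c(\mathbb R^n;\mathbb R^n)$. Put
$$b=-\nabla\Psi-\beta,\qquad g_\beta=2\beta\cdot\nabla\Psi-\operatorname{div}\beta .$$
Let $X$ solve
$$dX_t=b(X_t)\,dt+dW_t,\qquad 0\le t\le T, \tag{1}$$
where $X_0$ is independent of the Brownian motion $W$. Write $p_t$ for the density of $X_t$, and set
$$\ell_t=p_te^{2\Psi},\qquad \alpha_t=\nabla\log\ell_t(X_t),\qquad H(t)=E\log\ell_t(X_t),\qquad I(t)=E|\alpha_t|^2 .$$
Thus $H$ and $I$ are the entropy and the Fisher information relative to $Q=e^{-2\Psi}dx$, which may have infinite mass. We assume:

* **(A1)** $x\cdot\nabla\Psi(x)\ge -c|x|^2$ for some $c\ge0$ and all large $|x|$.
* **(A2)** $|X_0|^2$ and $\log\ell_0(X_0)$ are integrable.
* **(A3)** On $(0,T]\times\mathbb R^n$ we have $p>0$, and $p$ and $\nabla p$ are jointly continuous.

All three follow from Assumptions 2.2 of [KST]. The initial density may vanish and may be discontinuous.

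Let $Y_s=X_{T-s}$, and let $(\mathcal G_s)_{0\le s\le T}$ be the augmented filtration generated by $Y$.

**Theorem 1.** *The process*
$$\overline W_s=W_{T-s}-W_T-\int_0^s\nabla\log p_{T-u}(Y_u)\,du \tag{2}$$
*is a $(\mathcal G_s)$-Brownian motion. The process $M_s=\int_0^s\alpha_{T-u}\cdot d\overline W_u$ is a square-integrable martingale on $[0,T]$, with quadratic variation $\int_0^s|\alpha_{T-u}|^2du$. Almost surely, for all $s\in[0,T]$,*
$$\log\ell_{T-s}(Y_s)-\log\ell_T(Y_0)=M_s+\int_0^s\Big(\tfrac12|\alpha_{T-u}|^2+g_\beta(Y_u)\Big)du. \tag{3}$$
*Moreover, $|X_T|^2$ and $\log\ell_T(X_T)$ are integrable, and*
$$H(0)-H(T)=\int_0^T\Big(\tfrac12 I(t)+E\,g_\beta(X_t)\Big)dt . \tag{4}$$

This contains the two main results of [KST]. The case $\beta=0$ is their Theorem 4.1. That case also shows that (A2) persists at any later time $t_0$. Applying Theorem 1 from time $t_0$, with $\beta=\nabla B$ and $B\in C_c^\infty$, gives their Theorem 4.2.

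### Previous proofs

The only proof I know in the full generality of [KST] is the original one. It has four parts:

1. the time-reversal theorem for diffusions, imported from [KST′, Appendix G] (see also [Fö, HP, Pa]);
2. Kolmogorov equations for the unperturbed and perturbed likelihood ratios, followed by Itô computations;
3. a stopping argument, and a lemma on logarithms of positive local martingales from [KK] applied to $1/\ell$;
4. a second argument for the perturbed theorem, through the invariant measure of $\Psi+B$.

The underlying backward martingale is due to Fontbona and Jourdain [FJ]. They work with a reference probability measure and take the time-reversal theorem of [MNS] as input. For finite $Q$, a more direct proof along their lines is in [KST′, §4.2].

Föllmer [Fö] and Cattiaux, Conforti, Gentil and Léonard [CCGL] obtain time reversal and finite integrated Fisher information for much rougher drifts. They use stochastic derivatives and a reference path measure whose reversal is already known. The later papers [KT, TY, Ch] start from time-reversal theory, as [KST] does.

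### What is new

The contribution is the proof in Section 3, which I have not found in the literature. Its reference measure is simply the one that makes the endpoint and the noise independent. The density with respect to this measure is a Jacobian, so no diffusion has to be reversed beforehand.

This one density, with Girsanov's theorem, replaces parts 1, 2 and 4 above. The inequality $\log z\le z$ replaces part 3. The proof also gives more:

* The time-reversal formula (2) is a conclusion rather than an input.
* The perturbation $\beta$ need not be a gradient.
* Neither $\partial_tp$ nor $\Delta p$ appears.
* The endpoint $s=T$, where $p_0$ is too rough for Itô's formula, needs no limiting argument.

Section 4, which is not needed for Theorem 1, derives the aggregate Theorems 3.1 and 3.2 of [KST].

The ingredients are classical. Pardoux [Pa] viewed $(\mathcal G_s)$ as the filtration of the reversed noise enlarged by $X_T$, and Jacod [Ja] treated such enlargements by comparison with a product measure. Stochastic flows were used for time reversal in [EA], and their Jacobians are standard [Ku]. Reading a likelihood ratio as a Girsanov density is the viewpoint of [Fö, FJ]. The exponent $1/2$ in Step 3 is familiar from Hellinger processes [JS, Ch. IV].

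## 2. Three standard facts

**(L) Liouville's formula** [Ha, Ch. V]. Let $F(u,z)$ and $\nabla_zF(u,z)$ be continuous. The time-$s$ map of $\dot z=F(u,z)$ is injective and $C^1$ on its domain, which is open. Its Jacobian determinant is $\exp\int_0^s\operatorname{div}F(u,z_u)\,du$.

**(G) Girsanov's theorem** [RY, Ch. VIII; JS, Ch. III]. Under a probability $R$, let $(\mathcal G_s)_{s\le T}$ be generated by a random vector and an independent Brownian motion $V$. Let $P\ll R$ be a probability with density $D_s$ on $\mathcal G_s$, where $D_0=1$. Then there is a predictable $\theta$ with $\int_0^T|\theta_u|^2du<\infty$ $P$-a.s., such that $\overline W=V-\int_0^\cdot\theta_u\,du$ is a $P$-Brownian motion. For each $s\le T$,
$$\log D_s=\int_0^s\theta_u\cdot d\overline W_u+\frac12\int_0^s|\theta_u|^2du\qquad P\text{-a.s.}$$

Equivalence of $P$ and $R$ is not required. Martingale representation gives a continuous version $D=1+\int\eta\cdot dV$, which $P$-a.s. has no zero on $[0,T]$, and one takes $\theta=\eta/D$.

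**(C) Chain rule for covariations.** Let $Y$ be a Brownian motion $\overline W$ plus a continuous adapted process of finite variation. If $f$ and $\nabla f$ are jointly continuous, then
$$[f(\cdot,Y),\overline W]_s=\int_0^s\nabla f(u,Y_u)\,du .$$

For $f\in C^{1,2}$ this is immediate from Itô's formula. The stated version is also known [GR], and here is its proof. Along partitions $(s_i)$ with mesh tending to $0$, the $i$-th increment of $f(\cdot,Y)$ is
$$\big(\nabla f(s_i,Y_{s_i})+\varepsilon_i\big)\cdot\Delta_iY+r_i,\qquad r_i=f(s_{i+1},Y_{s_i})-f(s_i,Y_{s_i}).$$
By uniform continuity on compact sets, $\max_i(|\varepsilon_i|+|r_i|)\to0$ a.s. Multiply by $\Delta_i\overline W$ and sum. The main terms converge in probability to the stated integral. The $\varepsilon_i$ terms vanish by Cauchy–Schwarz. Finally, $\sum_i r_i\Delta_i\overline W$ is a stochastic integral whose quadratic variation tends to $0$.

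## 3. Proof of Theorem 1

### Step 1. Change variables

The process $V_s=W_{T-s}-W_T$ is a Brownian motion in its own filtration. Read backwards, (1) says
$$Y_s=Y_0-\int_0^sb(Y_u)\,du+V_s. \tag{5}$$
For a fixed continuous path $w$, let $\phi^w_s(y)$ solve (5) with $(y,w)$ in place of $(Y_0,V)$. Let $O^w_s$ be the set of $y$ for which this solution exists up to time $s$. The function $\phi^w-w$ solves $\dot z=-b(z+w_u)$. By (L), the map $\phi^w_s$ is therefore injective and $C^1$ on the open set $O_s^w$, with Jacobian
$$J^w_s(y)=\exp\Big(-\int_0^s\operatorname{div}b\big(\phi^w_u(y)\big)\,du\Big).$$

Since $Y$ solves (5), we have $Y_0\in O_s^V$ and $Y_s=\phi^V_s(Y_0)$. Together with (5), this shows that $\mathcal G_s$ is generated by $Y_0$ and $V|_{[0,s]}$, up to null sets. We may thus work on the space of pairs $(y,w)$, with $P$ the law of $(Y_0,V)$. Let $R$ be the product of its marginals, namely $p_T(y)dy$ and Wiener measure.

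The variable $Y_s=X_{T-s}$ has density $p_{T-s}$. It is independent of $V|_{[0,s]}$, which consists of increments of $W$ after time $T-s$. Hence, for Borel sets $A$,
$$P\big(Y_0\in A\ \big|\ V|_{[0,s]}=w\big)=\int_{\phi^w_s(A\cap O^w_s)}p_{T-s}(x)\,dx=\int_{A\cap O^w_s}p_{T-s}\big(\phi^w_s(y)\big)J^w_s(y)\,dy .$$
Dividing the last integrand by $p_T(y)$, we see that $P\ll R$ on $\mathcal G_s$ for every $s\in[0,T]$, with density
$$\boxed{\,D_s=\frac{p_{T-s}(Y_s)}{p_T(Y_0)}\exp\Big(-\int_0^s\operatorname{div}b(Y_u)\,du\Big)\quad P\text{-a.s.}\,} \tag{6}$$

### Step 2. Take logarithms

From now on we work under $P$. By (G) and (6),
$$\log p_{T-s}(Y_s)-\log p_T(Y_0)=\int_0^s\theta_u\cdot d\overline W_u+\int_0^s\Big(\tfrac12|\theta_u|^2+\operatorname{div}b(Y_u)\Big)du, \tag{7}$$
where $\overline W=V-\int_0^\cdot\theta_u\,du$ is a $(\mathcal G_s)$-Brownian motion. This holds a.s. for each $s$, including $s=T$. Both sides are continuous on $[0,T)$, so it holds a.s. for all $s\in[0,T]$ simultaneously.

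By (5), $dY=(\theta-b(Y))\,ds+d\overline W$. Take the covariation of both sides of (7) with $\overline W$ on $[0,T)$. Then (C) gives
$$\theta_u=\nabla\log p_{T-u}(Y_u)\quad\text{for a.e. }u.$$
So $\overline W$ is the process (2), and $\alpha_{T-u}=\theta_u+2\nabla\Psi(Y_u)$.

Now add to (7) Itô's formula for $2\Psi(Y)$:
$$d\big(2\Psi(Y)\big)=2\nabla\Psi\cdot d\overline W+\big(2\nabla\Psi\cdot(\theta+\nabla\Psi+\beta)+\Delta\Psi\big)ds .$$
Since $\operatorname{div}b=-\Delta\Psi-\operatorname{div}\beta$, the two drifts sum to $\frac12|\theta+2\nabla\Psi|^2+g_\beta$. This proves (3). At this stage $M$ is a continuous local martingale on $[0,T]$, and $[M]_T=\int_0^T|\alpha_t|^2dt<\infty$ a.s.

### Step 3. Integrability

By (A1), $2x\cdot b(x)+n\le C(1+|x|^2)$ for some $C$. Thus $e^{-Ct}(1+|X_t|^2)$ is a nonnegative local supermartingale in forward time, and $E|X_T|^2<\infty$.

Consider the positive random variables
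$$U=\exp\big(-\tfrac12M_T-\tfrac18[M]_T\big),\qquad U'=\frac{e^{-|X_T|^2}}{p_T(X_T)} .$$
The first is the terminal value of a stochastic exponential, so $EU\le1$. Also $EU'=\pi^{n/2}$. From $\log z\le z$ and $\Psi\ge0$ we get
$$-M_T\le\tfrac14[M]_T+2U,\qquad -\log\ell_T(X_T)\le|X_T|^2+U' .$$
Inserting both bounds into (3) at $s=T$ gives
$$\tfrac14[M]_T\le\log\ell_0(X_0)+|X_T|^2+U'+2U+T\|g_\beta\|_\infty .$$
The right side is integrable, so $M$ is a square-integrable martingale. Then (3) at $s=T$ shows that $\log\ell_T(X_T)$ is integrable, and taking expectations gives (4). ∎

## 4. The steepest-descent theorems

Theorems 3.1 and 3.2 of [KST] express the gradient flow property of [JKO]. In [KST], their derivation needs the estimates of §5.3 and the six-step transport construction of §6. We give a shorter one.

Adopt Assumptions 2.2 of [KST]. In particular, $\Psi$ is smooth, $p_t$ is smooth for $t>0$, and $\beta=\nabla B$ with $B\in C_c^\infty$. Symbols without a superscript now refer to the unperturbed diffusion. A superscript $\beta$ refers to the diffusion with drift $-\nabla\Psi-\beta$, started at time $t_0$ from $p_{t_0}$. Both are realized on path space, and Theorem 1 applies to both.

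Write $a=\nabla\log\ell_{t_0}$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(p_{t_0})$. At $t_0=0$, finiteness of $I(0)$ is understood to include that $p_0$ has weak gradient $p_0\nabla\log p_0$. The authors of [KST] impose one more hypothesis at every time, and leave open whether it is automatic:

**(vi)** $a$ is a limit in $L^2(p_{t_0})$ of gradients of $C_c^\infty$ functions.

This forces $I(t_0)<\infty$. Part (b) below shows that, at positive times, it requires nothing more.

**Theorem 2.**

*(a) For a.e. $t_0$, we have $I(t_0)<\infty$ and $H'(t_0)=-\frac12I(t_0)$.*

*(b) Condition (vi) holds at every $t_0>0$ with $I(t_0)<\infty$.*

*(c) Suppose that $I(t_0)<\infty$ and that $H$ has right derivative $-\frac12I(t_0)$ at $t_0$. If $t_0=0$, assume also (vi) there. Then*
$$\lim_{h\downarrow0}\frac{H^\beta(t_0+h)-H(t_0)}h=-\tfrac12\langle a,a+2\beta\rangle,\qquad \lim_{h\downarrow0}\frac{W_2(p^\beta_{t_0+h},p_{t_0})}h=\tfrac12\|a+2\beta\| . \tag{8}$$
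*If $\beta=0$ and the derivative of $H$ at $t_0$ is two-sided, then so is the second limit, with denominator $|h|$.*

The slope formulas in Theorems 3.1 and 3.2 of [KST] are quotients and differences of these limits.

We use one further standard result, the Benamou–Brenier bound [AGS, Theorem 8.3.1]. If a narrowly continuous curve in $\mathscr P_2(\mathbb R^n)$ solves $\partial_t\mu_t+\operatorname{div}(v_t\mu_t)=0$ in distributions, then
$$W_2(\mu_s,\mu_t)\le\int_s^t\|v_r\|_{L^2(\mu_r)}\,dr. \tag{9}$$

**Proof.** Part (a) follows from (4) and Lebesgue's differentiation theorem.

For (b), put $f=\log\ell_{t_0}$, choose $\chi\in C_c^\infty$ with $\chi(0)=1$, and let
$$\varphi_k(x)=\chi(x/k^2)\,k\arctan\big(f(x)/k\big).$$
Then $\nabla\varphi_k=\chi(x/k^2)\,a/(1+f^2/k^2)+O(1/k)$, with error uniform in $x$. This tends to $a$ in $L^2(p_{t_0})$ by dominated convergence.

For (c), let $T=t_0+h$ with $h\le1$, and write $\|u\|_h^2=h^{-1}E\int_{t_0}^{T}|u_t|^2dt$ for processes $u$. For $\xi\in C_c^1(\mathbb R^n;\mathbb R^n)$, integration by parts gives
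$$E[\alpha_t\cdot\xi(X_t)]=E\,g_\xi(X_t),\qquad E^\beta[\alpha^\beta_t\cdot\xi(X_t)]=E^\beta g_\xi(X_t). \tag{10}$$

*Step A: $\|\alpha-\alpha_{t_0}\|_h\to0$.* By (4) and the hypothesis, $\|\alpha\|_h\to\|a\|$. By (10) and bounded convergence,
$$\|\alpha-\xi(X)\|_h^2=\|\alpha\|_h^2+\frac1hE\int_{t_0}^T\big(|\xi|^2-2g_\xi\big)(X_t)\,dt\ \longrightarrow\ \|a-\xi\|^2 .$$
Also $\|\xi(X)-\xi(X_{t_0})\|_h\to0$. Hence $\limsup_{h\downarrow0}\|\alpha-\alpha_{t_0}\|_h\le2\|a-\xi\|$, which can be made arbitrarily small.

*Step B: $\|\delta\|_h\to0$, where $\delta=\alpha^\beta-\alpha$.* On paths over $[t_0,T]$, Girsanov's theorem gives
$$Z:=\frac{dP^\beta}{dP}=\exp\Big(-\int_{t_0}^T\beta(X_t)\cdot dW_t-\frac12\int_{t_0}^T|\beta(X_t)|^2dt\Big).$$
Thus $E(Z-1)^2\le e^{h\|\beta\|_\infty^2}-1=O(h)$. By Itô's formula, the stochastic integral equals $B(X_T)-B(X_{t_0})+O(h)$. So, as observed in [KST], $Z$ and $1/Z$ are bounded uniformly in $h$. In particular $\|\delta\|_h<\infty$.

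By (2) and (5), the two backward Brownian motions satisfy
$$d\overline W^\beta_u=d\overline W_u-\big(\delta_{T-u}+\beta(Y_u)\big)du.$$
Subtracting the unperturbed identity (3) from the perturbed one, at $s=h$, therefore gives
$$\log\frac{p_T}{p_T^\beta}(X_T)=\int_0^h\delta_{T-u}\cdot d\overline W_u-\frac12\int_{t_0}^T|\delta_t|^2dt+K,$$
where
$$K=\int_{t_0}^T\big(g_\beta(X_t)-\alpha^\beta_t\cdot\beta(X_t)\big)dt .$$
The $P$-expectation of $\log(p_T/p_T^\beta)(X_T)$ is a relative entropy of probability measures, hence nonnegative. By (10), $E[ZK]=0$. By Cauchy–Schwarz and Theorem 1,
$$EK^2\le Ch\,E^\beta\!\int_{t_0}^{t_0+h}\big(1+|\alpha_t^\beta|^2\big)dt=o(h).$$
Consequently,
$$\tfrac h2\|\delta\|_h^2\le EK=E[(1-Z)K]=O(\sqrt h)\,o(\sqrt h)=o(h).$$

*Step C: entropy.* Since $Z$ is bounded, Steps A and B and the continuity of paths give
$$\frac1hE^\beta\!\int_{t_0}^T\Big(|\alpha_t^\beta-a(X_{t_0})|^2+|\beta(X_t)-\beta(X_{t_0})|^2\Big)dt\to0 . \tag{11}$$
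By (4) and (10),
$$H^\beta(T)-H(t_0)=-\frac12E^\beta\!\int_{t_0}^T\alpha_t^\beta\cdot\big(\alpha_t^\beta+2\beta(X_t)\big)dt.$$
The first limit in (8) follows from (11).

*Step D: distance.* Put $v_t=-\frac12\nabla\log\ell^\beta_t-\beta$, $v=-\frac12(a+2\beta)$ and $d(h)=W_2(p^\beta_{t_0+h},p_{t_0})$. For $\varphi\in C_c^\infty$, Itô's formula and (10) give
$$\frac d{dt}E^\beta\varphi(X_t)=E^\beta\big[\big(\tfrac12\Delta\varphi-(\nabla\Psi+\beta)\cdot\nabla\varphi\big)(X_t)\big]=E^\beta\big[(\nabla\varphi\cdot v_t)(X_t)\big]. \tag{12}$$
This is the continuity equation. So (9), Cauchy–Schwarz and (11) yield $d(h)\le h(\|v\|+o(1))$.

For the lower bound we use test functions, as in [AGS, §8.3]. Taylor's formula along an optimal coupling gives
$$E^\beta\varphi(X_{t_0+h})-E\varphi(X_{t_0})\le\|\nabla\varphi\|\,d(h)+C_\varphi\,d(h)^2 .$$
Divide by $h$ and let $h\downarrow0$. The middle term of (12) is continuous in $t$, so
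$$\langle\nabla\varphi,v\rangle\le\|\nabla\varphi\|\liminf_{h\downarrow0}\frac{d(h)}h .$$
By (vi) and $\beta=\nabla B$, we may let $\nabla\varphi\to v$. This gives $\liminf d(h)/h\ge\|v\|$ and completes the proof of (8).

Finally, suppose that $\beta=0$ and that $H$ also has left derivative $-\frac12I(t_0)$ at $t_0$. By (4), $h^{-1}\int_{t_0-h}^{t_0}\|v_t\|^2_{L^2(p_t)}dt\to\|v\|^2$. Step D then applies on $[t_0-h,t_0]$, with this limit in place of (11). ∎
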